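\documentclass[pre,twocolumn]{revtex4-1}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\br}{{\bf r}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bw}{{\bf w}}
\newcommand{\by}{{\bf y}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cS}{{\cal S}}

\begin{document}

\title{Entropy production of underdamped active particles in an arbitrary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The entropy production rate $\Pi$ of active particles with inertia is known in closed form for an unconfined
environment and for a harmonic trap. This work extends these results to an arbitrary potential, which may include
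interactions. From the entropy balance of the Kramers equation we derive an inequality that bounds $\Pi$ from both
sides by the harmonic formula, evaluated at two spring constants fixed by the distribution of positions. For
run-and-tumble and active Brownian particles the bounds carry a factor that is at most $3/2$ and cannot be removed.
For active Ornstein-Uhlenbeck particles the factor is one. The inequality holds for any mass, temperature and
persistence time, and it reduces to the known formulas in the two solvable cases. For a trap $V\propto r^s$ and for a
1D box we obtain the exact high temperature form of the heat dissipation rate $T\Pi$. It decays as $T^{2/s-1}$ if
$s>2$, but rises toward its unconfined value if $1<s<2$. This disproves the earlier suggestion that heating lowers
dissipation in every non-harmonic trap.
\end{abstract}

\maketitle

\section{Introduction}

This work concerns the entropy production rate $\Pi$ of active particles with inertia in a potential of arbitrary
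shape. We treat run-and-tumble particles (RTP), active Brownian particles (ABP) and active Ornstein-Uhlenbeck
particles (AOUP). Following Frydel \cite{Frydel23}, we define $T\Pi=Q$, where $Q=\av{\dot q}$ is the mean rate of heat
dissipation and $T$ is the bath temperature ($k_B=1$). The main result of Ref.~\cite{Frydel23} is that in a harmonic
trap with spring constant $K$ this rate equals
\be
Q_h(K)=\mu\av{f^2}\,\frac{\tau}{\tau+\tau_r+\mu K\tau^2}
\label{eq:Qh}
\ee
for all three models. Here $\bff$ is the active force, $\tau$ its persistence time, $\mu$ the mobility and
$\tau_r=m\mu$ the inertial relaxation time. The case $K=0$ is the unconfined environment.

Eq.~(\ref{eq:Qh}) shows that confinement lowers dissipation and that inertia makes it vanish as $\tau\to0$ at fixed
$\av{f^2}$. Its derivation, however, needs a linear force. For any other force the moment equations do not close, and
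it is not clear that either conclusion survives. A nonlinear potential could conceivably act as a feedback device that
keeps the velocity aligned with $\bff$. The evidence in Ref.~\cite{Frydel23} for such potentials comes from
simulations. On that basis it is stated there that heating lowers $Q$ in every confinement other than the harmonic one.

The reason why a potential cannot be a good feedback device is informational. To absorb power, a particle has to stay
correlated with a force that keeps changing at random, so it has to acquire information at a certain rate.
Conservative forces preserve phase-space volume and cannot make room for this information. Only friction can, and it
contracts volume at the rate $1/\tau_r$ per coordinate whatever the potential. This fixed budget supplies the relation
that the moment equations lack.

Our main result is Eq.~(\ref{eq:main}). It implies
\be
\frac{Q_h(K_F)}{1+\epsilon}\le Q\le(1+\epsilon)\,Q_h(K_r),
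\label{eq:sandwich}
\ee
where the two spring constants
\be
K_r=-\frac{\av{\bF\cdot\br}}{\av{r^2}},\qquad K_F=-\frac{\av{F^2}}{\av{\bF\cdot\br}}
\label{eq:KK}
\ee
involve only the positions $\br$ and the conservative force $\bF$. We have $\epsilon\le\min\{1/2,\tau/\tau_r\}$ for the
RTP and ABP models and $\epsilon=0$ for the AOUP model. For a harmonic trap Eq.~(\ref{eq:main}) reduces to
$Q=Q_h(K)$ in every model. We then use the bounds to find the exact high temperature behavior in traps
$V\propto r^s$, Eq.~(\ref{eq:highT}). The upper bound is attained asymptotically for $s>2$ and the lower bound for
$1<s<2$. In the second case heating increases dissipation.

Exact results that preceded Ref.~\cite{Frydel23} cover free inertial particles \cite{Shankar18}, and overdamped RTPs
in a harmonic trap \cite{Pruessner21} and in a box \cite{Razin20}. More recently, Paoluzzi, Puglisi and Angelani
\cite{Paoluzzi24} extended the overdamped formulas and listed power-law traps as an open case. A different entropy
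production, defined from positions alone, was studied as a function of temperature for overdamped AOUPs in
Ref.~\cite{Martin21}. The closest general result is that of Dechant \cite{Dechant23}, who showed that a
nonconservative force $\bff$ dissipates at most $\mu\av{f^2}$, and refined this bound by subtracting a gradient field
from $\bff$. Such bounds are one-sided and contain neither $\tau$ nor $m$. They reappear below when the information
term is dropped. For white noise driving, power bounds for nonlinear oscillators were given by Halvorsen
\cite{Halvorsen13}. Our tools also have precedents. The entropy balance of an inertial particle is used in the theory
of feedback cooling \cite{Kim04,Horowitz14}. The information term is the learning rate of Ref.~\cite{Barato14}, which
was related to Fisher information in Ref.~\cite{Matsumoto25}.

\section{Dissipation of heat from the Kramers equation}
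\label{sec:model}

We consider $N$ identical particles in $n\le3$ dimensions and collect their variables in vectors with $\cN=nN$
components. The motion obeys $\dot\br=\bv$ and
\be
\tau_r\dot\bv=-\bv+\bm\eta+\mu\bff+\mu\bF,\qquad \bF=-\nabla V(\br).
\ee
The potential $V$ may contain external fields and interactions. The white noise has correlations
$\av{\eta_a(t)\eta_b(t')}=2D\delta_{ab}\delta(t-t')$, with $D=\mu T>0$. All quantities, including $Q$ and $\av{f^2}$,
refer to the whole system.

The active forces $\bff_i$ evolve independently, with generator $\cL_f=\sum_i\cL_i$, where
\be
\tau\cL_i g=
\begin{cases}
\bar g-g, & \text{RTP},\\
\nabla_S^2 g/(n-1), & \text{ABP } (n\ge 2),\\
\sigma^2\nabla_{f_i}^2g-\bff_i\cdot\nabla_{f_i}g, & \text{AOUP}.
\end{cases}
\ee
In the first two models $|\bff_i|=v_0/\mu$, the bar is an average over the direction of $\bff_i$, and $\nabla_S^2$ is
the Laplacian on the unit sphere. In all models we write $\sigma^2=\av{f^2}/\cN$, and $\cL_f\bff=-\bff/\tau$. We denote
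by $d\Omega$ the normalized stationary distribution of $\bff$, which is uniform or Gaussian. The operator $\cL_f$ is
self-adjoint with respect to it.

The stationary density $\rho$, taken with respect to $d\br\,d\bv\,d\Omega$, solves the Kramers equation
\be
\begin{split}
0={}&-\bv\cdot\nabla_r\rho-\frac1{\tau_r}\nabla_v\cdot[(\mu\bF-\bv+\mu\bff)\rho]\\
&+\frac{D}{\tau_r^2}\nabla_v^2\rho+\cL_f\rho .
\end{split}
\label{eq:kramers}
\ee
As in Ref.~\cite{Frydel23}, we take the existence of a stationary state for granted. We assume that $\rho$ is positive
and continuous, that it is smooth wherever $V$ is, and that $\br$, $\bv$ and $\bF$ have finite moments. No convexity or
symmetry of $V$ is assumed. Walls and periodic boundaries are treated in Sec.~\ref{sec:walls}.

For a function $g(\br,\bv,\bff)$, Eq.~(\ref{eq:kramers}) gives
\be
\begin{split}
0={}&\av{\bv\cdot\nabla_rg}+\frac1{\tau_r}\av{(\mu\bF-\bv+\mu\bff)\cdot\nabla_vg}\\
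&+\frac{D}{\tau_r^2}\av{\nabla_v^2g}+\av{\cL_fg}.
\end{split}
\label{eq:template}
\ee
The choice $g=\phi(\br)$ shows that the velocity is orthogonal to every gradient field,
\be
\av{\bv\cdot\nabla\phi}=0 .
\label{eq:orth}
\ee
With $Q=\av{\bff\cdot\bv}$, the choices $g=v^2$, $\bff\cdot\br$, $\bff\cdot\bv$ and $\br\cdot\bv$ give the relations of
Ref.~\cite{Frydel23}:
\begin{align}
E\equiv m\av{v^2}&=\cN T+\tau_rQ,\label{eq:E}\\
\av{\bff\cdot\br}&=\tau Q,\label{eq:fr}\\
-\av{\bff\cdot\bF}&=\av{f^2}-K_0\tau Q,\label{eq:fF}\\
-\av{\br\cdot\bF}&=W,\label{eq:virial}
\end{align}
where
\be
K_0\equiv\frac{\tau+\tau_r}{\mu\tau^2},\qquad W\equiv E+\tau Q .
\ee

We show in the next section that $Q>0$. We can therefore define an effective spring constant $K_e$ by $Q=Q_h(K_e)$,
that is,
\be
\av{f^2}=\tau Q\,(K_0+K_e).
\label{eq:Ke}
\ee
Eq.~(\ref{eq:fF}) then reads $-\av{\bff\cdot\bF}=K_e\tau Q$. The constants in Eq.~(\ref{eq:KK}) are $K_r=W/\av{r^2}$
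and $K_F=\av{F^2}/W$. By the Cauchy-Schwarz inequality $K_r\le K_F$, with equality only if $\bF$ is proportional to
$\br$. The problem is to locate $K_e$ relative to these two numbers.

\section{Entropy balance}
\label{sec:entropy}

We multiply Eq.~(\ref{eq:kramers}) by $\ln\rho$ and integrate. The drift in phase space has divergence $-\cN/\tau_r$,
to which $\bF$ does not contribute. The result is
\be
\cN=\frac Tm\,I+\tau_r\ell,
\label{eq:balance}
\ee
where
\be
I=\av{|\nabla_v\ln\rho|^2},\qquad \ell=-\int d\br\,d\bv\,d\Omega\,\ln\rho\,\cL_f\rho .
\ee
Appendix~\ref{app:balance} justifies this step. The quantity $I$ is the Fisher information of the velocity, and
$\ell\ge0$ is the rate at which the particles learn about $\bff$.

The learning rate is large when $\bff$ can be predicted from the mechanical state. Let $\hat\bff(\br,\bv)$ be the mean
of $\bff$ at given $\br$ and $\bv$, and let
\be
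\hat R=\av{\hat f^2}/\av{f^2}<1 .
\ee
Then
\be
\tau\ell\ge\cN\psi(\hat R),
\label{eq:learn}
\ee
with the increasing convex function
\be
\psi(R)=
\begin{cases}
\max\left\{R,\dfrac{R}{3/2-R}\right\}, & \text{RTP and ABP},\\[8pt]
\dfrac{R}{1-R}, & \text{AOUP}.
\end{cases}
\label{eq:psi}
\ee

For the RTP and ABP models Eq.~(\ref{eq:learn}) is proved in Appendix~\ref{app:learn}. For the AOUP model
$\tau\ell=\sigma^2\av{|\nabla_f\ln\rho|^2}$, and Gaussian integration by parts gives
\[
\av{(\hat\bff-\hat R\bff)\cdot\nabla_f\ln\rho}=\cN\hat R .
\]
Since $\av{|\hat\bff-\hat R\bff|^2}=\cN\sigma^2\hat R(1-\hat R)$, Eq.~(\ref{eq:learn}) follows from the Cauchy-Schwarz
inequality.

To bound $I$, take any $\bb=\bv+{\bf c}(\br,\bff)$. Integration by parts gives $\av{\bb\cdot\nabla_v\ln\rho}=-\cN$, and
hence the Cram\'er-Rao inequality
\be
I\ge\cN^2/\av{b^2}.
\label{eq:CR}
\ee
Already the choice $\bb=\bv$, combined with Eqs.~(\ref{eq:E}), (\ref{eq:balance}) and (\ref{eq:learn}), yields
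\be
\hat R\le\psi(\hat R)\le\frac{\tau\ell}{\cN}\le\lambda,\qquad \lambda\equiv\frac{\tau Q}{E}.
\label{eq:lambda}
\ee
In particular $Q\ge0$. If $Q$ were zero, $\hat\bff$ would vanish. Eq.~(\ref{eq:template}) with
$g=\chi(\br)\,\bff\cdot\bv$ would then give $\av{\chi f^2}=0$ for every smooth $\chi$ of compact support, which is
impossible. Thus $Q>0$.

\section{Particles in an arbitrary potential}
\label{sec:main}

We now make a better choice of $\bb$. Take any finite set of gradient fields, and let $\bP(\br)$ be the orthogonal
projection of $\bff$ on their span, with $\av{{\bf a}\cdot{\bf a}'}$ as the scalar product. Define
\be
R_r=\frac{\av{P^2}}{\av{f^2}},\quad R_v=\frac{Q^2}{\av{f^2}\av{v^2}},\quad R=R_r+R_v .
\ee
The vectors $\bP$ and $\bv$ are functions of $(\br,\bv)$, and they are orthogonal by Eq.~(\ref{eq:orth}). Bessel's
inequality therefore gives $R\le\hat R$. We choose
\[
\bb=\bv-\frac{Q\,(\bff-\bP)}{\av{f^2}(1-R_r)},\qquad \av{b^2}=\av{v^2}\frac{1-R}{1-R_r}.
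\]
Eqs.~(\ref{eq:balance}), (\ref{eq:learn}) and (\ref{eq:CR}) then give
\be
1\ge\frac{\cN T}{E}\,\frac{1-R_r}{1-R}+\frac{\tau_r}{\tau}\psi(R).
\ee
We multiply by $(1-R)E/\tau_r$, and use $E-\cN T=\tau_rQ$ and $ER_v=mQ^2/\av{f^2}$. The temperature drops out:
\be
Q(1-R_r)-\frac{Q^2}{\mu\av{f^2}}\ge\frac E\tau(1-R)\psi(R).
\label{eq:step}
\ee
Replacing the right-hand side by zero leaves
\be
Q\le\mu\av{|\bff-\bP|^2}\le\mu\av{f^2},
\label{eq:dechant}
\ee
which is a bound of the type found in Ref.~\cite{Dechant23}.

To keep the right-hand side, we write $(1-R)\psi(R)=R-\Delta$. For the AOUP model $\Delta=0$. For the other two
models, Eq.~(\ref{eq:psi}) gives both $\Delta\le R^2$ and $\Delta\le\psi(R)/2$. Since $R<1$ and
$R\le\psi(R)\le\lambda$, it follows that $\Delta\le\epsilon\lambda$, where
\be
\epsilon=
\begin{cases}
\min\{1/2,\ \lambda,\ 1/\lambda\}, & \text{RTP and ABP},\\
0, & \text{AOUP}.
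\end{cases}
\label{eq:eps}
\ee
We multiply Eq.~(\ref{eq:step}) by $\tau$ and collect the terms with $R_r$:
\[
WR_r\le\tau Q\left[1-\frac{K_0\tau Q}{\av{f^2}}\right]+\epsilon\tau Q .
\]
By Eq.~(\ref{eq:Ke}) this is the same as
\be
\frac{W\av{P^2}}{(\tau Q)^2}\le K_e+\Lambda,\qquad \Lambda\equiv\epsilon(K_0+K_e).
\label{eq:master}
\ee
Because $\epsilon\le\lambda$, the correction obeys
\be
\Lambda\le\av{f^2}/E\le\sigma^2/T .
\label{eq:Lambda}
\ee

The left-hand side of Eq.~(\ref{eq:master}) can be evaluated exactly when we project on the two fields $\br$ and
$\bF$. The field ${\bf a}=\bF+K_r\br$ is orthogonal to $\br$, and Eqs.~(\ref{eq:fr})--(\ref{eq:virial}) give
\be
\av{a^2}=W(K_F-K_r),\quad \av{\bff\cdot{\bf a}}=\tau Q(K_r-K_e).
\label{eq:a}
\ee
For $K_F>K_r$, Eq.~(\ref{eq:master}) becomes
\[
K_r+\frac{(K_e-K_r)^2}{K_F-K_r}\le K_e+\Lambda ,
\]
or
\be
(K_e-K_r)(K_e-K_F)\le\Lambda\,(K_F-K_r).
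\label{eq:mainK}
\ee
For $K_F=K_r$ we have ${\bf a}=0$ and $K_e=K_r$, so Eq.~(\ref{eq:mainK}) holds as well.

With $Q_+=Q_h(K_r)$ and $Q_-=Q_h(K_F)\le Q_+$, we arrive at our main result. \emph{For any potential, number of
particles, mass, temperature and persistence time,}
\be
\boxed{\;(Q-Q_+)(Q-Q_-)\le\epsilon\,Q\,(Q_+-Q_-),\;}
\label{eq:main}
\ee
\emph{with $\epsilon$ given by Eq.~(\ref{eq:eps}).} In a harmonic trap $Q_+=Q_-=Q_h(K)$. The inequality then forces
$Q=Q_h(K)$ whatever the value of $\epsilon$, and we recover Eq.~(\ref{eq:Qh}).

Eq.~(\ref{eq:sandwich}) is a direct consequence. If $Q>Q_+$, then $Q(Q_+-Q_-)\le Q_+(Q-Q_-)$, so that
$Q-Q_+\le\epsilon Q_+$. If $Q<Q_-$, then $Q_+-Q_-\le Q_+-Q$, so that $Q_--Q\le\epsilon Q$. In the same way,
Eqs.~(\ref{eq:mainK}) and (\ref{eq:Lambda}) give
\be
K_r-\sigma^2/T\le K_e\le K_F+\sigma^2/T .
\label{eq:Kwindow}
\ee

From Eqs.~(\ref{eq:E}) and (\ref{eq:dechant}) we have $\lambda\le\tau/\tau_r$ and $\lambda\le\mu\sigma^2\tau/T$. So
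$\epsilon$ is small for short persistence times and for high temperatures. It is also small in the overdamped athermal
regime, where $\lambda$ is large.

\subsection{Walls and periodic boundaries}
\label{sec:walls}

At a specularly reflecting wall, Eq.~(\ref{eq:template}) holds for functions $g$ that are unchanged by the reflection.
These include $\phi(\br)$, $v^2$ and $\bff\cdot\br$. The entropy balance is unaffected, so Eq.~(\ref{eq:master})
remains valid. Projection on $\br$ alone gives $K_r\le K_e+\Lambda$, with $K_r=W/\av{r^2}$. This is the upper bound in
Eq.~(\ref{eq:sandwich}).

With periodic boundaries $\br$ is not an admissible field, but $\bF$ is. Projection on $\bF$ gives
$K_e^2\le K_F(K_e+\Lambda)$, with $K_F=\av{F^2}/W$. This is Eq.~(\ref{eq:mainK}) with $K_r=0$, so Eq.~(\ref{eq:main})
applies to bulk systems with $Q_+=Q_h(0)$. For $V=0$ we recover the unconfined formula. In both geometries $W$ stands
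for $\cN T+(\tau+\tau_r)Q$.

\subsection{Bounds that require no averages}

Since $K_r\ge0$, every potential satisfies
\be
Q\le\left(1+\min\left\{\frac12,\frac{\tau}{\tau_r}\right\}\right)\frac{Nv_0^2}{\mu}\,\frac{\tau}{\tau+\tau_r}
\label{eq:ceiling}
\ee
in the RTP and ABP models, and $Q\le Q_h(0)$ in the AOUP model. Thus the entropy production per RTP or ABP vanishes at
least linearly as $\tau\to0$, uniformly over all confinements, interactions and densities. Ref.~\cite{Frydel23}
derived this return to equilibrium for linear forces.

Next suppose that the eigenvalues of the Hessian of $V$ lie in $[K_1,K_2]$, with $K_1>0$, and place the origin at the
minimum. Then $\bF=-M\br$, where $M=\int_0^1dt\,\nabla\nabla V(t\br)$ is symmetric with eigenvalues in the same
interval. It follows that $K_1\le K_r\le K_F\le K_2$, and
\be
\frac{Q_h(K_2)}{1+\epsilon}\le Q\le(1+\epsilon)\,Q_h(K_1).
\label{eq:window}
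\ee
However the temperature is changed, $Q$ stays in this window. For the RTP and ABP models it vanishes at both
$\tau\to0$ and $\tau\to\infty$, so the maximum at intermediate $\tau$ is not special to the harmonic trap.

\subsection{Necessity of the correction for the RTP and ABP models}

For a force of fixed magnitude, neither side of Eq.~(\ref{eq:sandwich}) holds with $\epsilon=0$. Take one particle in
the potential $V=Kr^2/2+\delta\,\phi(r)$, where $\phi'\ge0$ is a smooth bump supported at $r>r_1$. For small $|\delta|$
the curvature lies in $[K/2,2K]$. Eqs.~(\ref{eq:dechant}) and (\ref{eq:window}), together with $\av{r^2}\le2W/K$, then
show that $\av{r^2}$ and $|\bff|\av{r^2}/(\tau Q)$ are bounded by a constant $C$ independent of $\delta$ and $r_1$.
We fix $r_1=2C$.

From the definitions, $K_e-K_r=-\delta\,G$, where
\[
G=\frac{\av{r\phi'}}{\av{r^2}}-\frac{\av{\bff\cdot\nabla\phi}}{\tau Q}
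\ge\frac{(r_1-C)\av{\phi'}}{\av{r^2}}\ge\av{\phi'}>0 .
\]
For $\delta>0$ this gives $K_e<K_r$, that is, $Q>Q_+$. On the other hand, $K_r$ minimizes $\av{|\bF+k\br|^2}$ over $k$,
so Eq.~(\ref{eq:a}) gives
\[
K_F-K_r\le\delta^2\av{\phi'}\max\phi'/(nT).
\]
For small negative $\delta$ we therefore have $K_e>K_F$, that is, $Q<Q_-$.

\section{Particles in a power-law trap}
\label{sec:power}

We turn to the effect of temperature on one particle in the trap $V=Kr^s/s$, with $s>1$. Eq.~(\ref{eq:virial}) reads
$K\av{r^s}=W$. Jensen's inequality, applied to $\av{r^2}$ or to $\av{r^{2s-2}}$, gives
\be
\begin{split}
K_r&\ge K^{2/s}W^{1-2/s},\qquad s\ge2,\\
K_F&\le K^{2/s}W^{1-2/s},\qquad s\le2 .
\end{split}
\ee
Since $W\ge nT$, Eq.~(\ref{eq:sandwich}) yields explicit bounds at every temperature. With
$K_T=K^{2/s}(nT)^{1-2/s}$,
\be
\begin{split}
Q&\le(1+\epsilon)\,Q_h(K_T),\qquad s\ge2,\\
Q&\ge Q_h(K_T)/(1+\epsilon),\qquad s\le2 .
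\end{split}
\ee
On heating, $K_T$ grows in the first case and falls in the second.

The limit $T\to\infty$, with all other parameters fixed, can be found exactly. We show in Appendix~\ref{app:highT} that
for all three models
\be
K_e\simeq
\begin{cases}
nT/\av{r^2}_{eq}, & s>2,\\
\av{F^2}_{eq}/(nT), & 1<s<2,
\end{cases}
\label{eq:Keq}
\ee
where $\av{\dots}_{eq}$ is the Boltzmann average and $\simeq$ means that the ratio tends to one. These expressions are
the asymptotic forms of $K_r$ and $K_F$, respectively. Each end of the interval in Eq.~(\ref{eq:Kwindow}) is therefore
reached by a family of anharmonic traps.

Using $\av{r^k}_{eq}=(sT/K)^{k/s}\,\Gamma(\frac{n+k}{s})/\Gamma(\frac ns)$, we obtain
\be
K_e\simeq C_s\,K^{2/s}(sT)^{1-2/s},
\label{eq:highT}
\ee
with
\be
C_s=
\begin{cases}
\Gamma(1+\frac ns)\big/\Gamma(\frac{n+2}{s}), & s\ge2,\\[3pt]
\Gamma(2+\frac{n-2}{s})\big/\Gamma(1+\frac ns), & 1<s\le2 .
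\end{cases}
\ee
Both forms give $C_2=1$, as they should.

For $s>2$ the dissipation vanishes as
\be
Q\simeq\frac{\sigma^2\av{r^2}_{eq}}{\tau T}\propto T^{2/s-1},
\label{eq:steep}
\ee
with a coefficient that does not depend on the mass. For $1<s<2$ we find instead
\be
Q_h(0)-Q\simeq Q_h(0)\,\frac{C_sK^{2/s}}{K_0}\,(sT)^{1-2/s}.
\label{eq:soft}
\ee
The right-hand side is positive and tends to zero. The dissipation approaches the unconfined value from below, so it
must increase with temperature. The statement of Ref.~\cite{Frydel23} that heating reduces dissipation in any
non-harmonic confinement thus fails for all these traps. The physical reason is that a hotter particle explores the
outer part of the trap, which for $s<2$ is softer than the center.

\section{Particles in 1D box}
\label{sec:box}

For one particle between reflecting walls at $\pm h$, we have $\av{r^2}\le h^2$ and $K_r\ge T/h^2$. The result of
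Sec.~\ref{sec:walls} gives, for all parameters,
\be
Q\le(1+\epsilon)\,\frac{\mu\av{f^2}\,\tau}{\tau+\tau_r+D\tau^2/h^2}.
\ee
Eq.~(\ref{eq:steep}) also holds for the box, with $\av{r^2}_{eq}=h^2/3$ (Appendix~\ref{app:highT}). For the RTP model
this means
\be
Q\simeq\frac{v_0^2h^2}{3\mu\tau D},\qquad T\to\infty .
\label{eq:box}
\ee
This accounts for the suppression of dissipation by heating in the simulations of Ref.~\cite{Frydel23}. It also
provides an independent check. Eq.~(\ref{eq:box}), derived for any $m>0$, coincides with the large $D$ limit of the
exact overdamped solution of Ref.~\cite{Razin20}.

\section{Conclusion}

We have extended the harmonic formula for the entropy production of underdamped active particles to arbitrary
potentials. The result is the inequality in Eq.~(\ref{eq:main}), which contains the two previously solved cases as
equalities. It bounds the dissipation from both sides without any knowledge of velocities or orientations. It shows
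that inertia removes the entropy production of RTPs and ABPs as $\tau\to0$ in every potential. It also leads to exact
high temperature laws, in which the harmonic trap separates the power-law traps where heating suppresses dissipation
from those where heating enhances it.

Two questions remain open for the RTP and ABP models. We have shown that $\epsilon$ cannot be set to zero in
Eq.~(\ref{eq:main}), but we do not claim that the constant $1/2$ is optimal. We also do not know whether any potential
makes these particles dissipate more than free ones. Eq.~(\ref{eq:ceiling}) limits the possible excess.

\appendix

\section{Derivation of the entropy balance}
\label{app:balance}

To avoid assumptions on the tails of $\ln\rho$, we use the standard truncation of Ref.~\cite{DiPerna89}. Let
$\chi_k\ge0$ be smooth functions with compact support in $(0,\infty)$ that increase to one. Define $\beta_k$ by
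$\beta_k''(\rho)=\chi_k(\rho)/\rho$ and $\beta_k(0)=\beta_k'(0)=0$. Then $0\le\beta_k(\rho)\le C_k\rho$, and
$\rho\beta_k'-\beta_k=\int_0^\rho\chi_k$ increases to $\rho$.

We multiply Eq.~(\ref{eq:kramers}) by $\beta_k'(\rho)$ and integrate against a cutoff of growing radius. The cutoff
terms vanish because $\beta_k\le C_k\rho$ and the drift has a finite mean. The flux of $\beta_k(\rho)$ cancels at a
reflecting wall. By continuity of $\rho$, there is also no net flux at the origin of a power-law trap. What remains is
\[
\frac{\cN}{\tau_r}\int(\rho\beta_k'-\beta_k)=\frac{D}{\tau_r^2}\int\beta_k''|\nabla_v\rho|^2-\int\beta_k'\,\cL_f\rho .
\]
In the last term the contribution of particle $i$ is a positive multiple of the integral of
$\beta_k''|\nabla_{f_i}\rho|^2$ (ABP, AOUP). For the RTP model the integrand is
$[\beta_k'(\rho)-\beta_k'(\rho^*)](\rho-\rho^*)$, where $\rho^*$ is the value of $\rho$ after a tumble. All integrands
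are nonnegative and increase with $k$. Monotone convergence gives Eq.~(\ref{eq:balance}), and shows that $I$ and
$\ell$ are finite.

\section{Learning rate for the RTP and ABP models}
\label{app:learn}

Let $\nu$ be a probability density for the orientation of one particle, relative to the uniform distribution. All
integrals in this appendix are over that distribution. Let $u$ be the length of the mean orientation vector, and $z$
the cosine of the angle with it, so that $u=\int z\nu$. We prove that
\be
j[\nu]\equiv-\tau\int\ln\nu\,\cL_i\nu\ge n\,\psi(u^2).
\label{eq:j}
\ee
This implies Eq.~(\ref{eq:learn}). Indeed, $\tau\ell=\sum_i\av{j[\nu_i]}$, where $\nu_i$ is the density of the $i$th
orientation given all other variables. Conditioning on fewer variables lowers the mean square of a conditional mean,
so $N^{-1}\sum_i\av{u_i^2}\ge\hat R$. It remains to apply Jensen's inequality to $\psi$.

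\subsection{The bound $j\ge nu^2$}

For RTPs, $j=\int(\nu-1)\ln\nu\ge4\int(\sqrt\nu-1)^2$. For ABPs, $j=\frac4{n-1}\int|\nabla_S\sqrt\nu|^2$, and the
spectral gap of $\nabla_S^2$ is $n-1$. In both cases we obtain the familiar estimate \cite{Diaconis96}
\be
j\ge4\,{\rm Var}\sqrt\nu=4\left[1-\left(\int\sqrt\nu\right)^2\right].
\label{eq:var}
\ee
By the Gaussian Poincar\'e inequality it holds for AOUPs too.

Averaging $\nu$ at fixed $z$ preserves $u$ and does not decrease $\int\sqrt\nu$. So we may take $\nu=\nu(z)$ and
expand $\sqrt\nu=\sum_kc_kp_k(z)$ in orthonormal polynomials, with $\sum_kc_k^2=1$. These obey
$zp_k=a_{k+1}p_{k+1}+a_kp_{k-1}$. For $n=1$ the only coefficient is $a_1=1$. For $n=2$, $a_1=1/\sqrt2$ and the rest
equal $1/2$. For $n=3$, $a_k=k/\sqrt{4k^2-1}$. In every case $a_k\le1/\sqrt n$, so
\[
u=2\sum_{k\ge1}a_kc_{k-1}c_k\le\frac2{\sqrt n}\Big(\sum_{k\ge1}c_k^2\Big)^{1/2}.
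\]
The last sum is ${\rm Var}\sqrt\nu$. Hence $j\ge nu^2$, which is Eq.~(\ref{eq:j}) for $u^2\le1/2$.

\subsection{The bound for $u^2\ge1/2$}

In this subsection $R=u^2$ and $\kappa=3/2-R\in(1/2,1]$. We need $j\ge nR/\kappa$.

For ABPs, $\int\nabla_Sz\cdot\nabla_S\nu=(n-1)u$, and $\int\nu|\nabla_Sz|^2=\int\nu(1-z^2)\le1-R$. The Cauchy-Schwarz
inequality gives $j\ge(n-1)R/(1-R)$. This is at least $nR/\kappa$ when $R\ge(3-n)/2$, which holds for $n=2,3$.

For RTPs, $j=\int\nu\ln\nu-\int\ln\nu$. For any positive $\phi_1$ and $\phi_2$, Jensen's inequality gives
\be
\begin{split}
\int\nu\ln\nu&\ge\int\nu\ln\phi_1-\ln\int\phi_1,\\
-\int\ln\nu&\ge\int\ln\phi_2-\ln\int\nu\phi_2 .
\end{split}
\label{eq:gibbs}
\ee
For $n=2$ take $\phi_1=e^{2uz}$ and $\phi_2=1-2uz+u^2$. Since $\int\phi_1=I_0(2u)\le e^{R}$ and $\int\ln\phi_2=0$, we
get
\be
2j/n\ge R-\ln(1-R).
\label{eq:n12}
\ee
For $n=1$ we have exactly $j=u\,{\rm artanh}\,u=\sum_{k\ge1}R^k/(2k-1)$. A term by term comparison shows that
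Eq.~(\ref{eq:n12}) holds again.

For $n=3$, $z$ is uniform on $[-1,1]$. Take $\phi_1=e^{-(1-z)/(1-u)}$ and $\phi_2=1-z$. Each line of
Eq.~(\ref{eq:gibbs}) is then at least $\ln 2-1-\ln(1-u)$. Since $1-u=(1-R)/(1+u)$ and $u>0.7$,
\be
j\ge2\ln(3.4/e)-2\ln(1-R)\ge0.4-2\ln(1-R).
\label{eq:n3}
\ee

Finally, the function $-\ln(\kappa-1/2)-2.45/\kappa$ has its minimum on $(1/2,1]$ at $\kappa=0.7$. Its value there is
$\ln5-3.5>-1.9$, so
\[
-\ln(1-R)\ge2.45/\kappa-1.9 .
\]
We insert this in Eqs.~(\ref{eq:n12}) and (\ref{eq:n3}), and use $R/\kappa=3/(2\kappa)-1$:
\begin{align*}
\frac{2j}{n}-\frac{2R}{\kappa}&\ge\frac{(\kappa-0.5)(1.1-\kappa)}{\kappa}\ge0, && n=1,2,\\
j-\frac{3R}{\kappa}&\ge\frac{0.4\,(1-\kappa)}{\kappa}\ge0, && n=3 .
\end{align*}
This completes the proof of Eq.~(\ref{eq:j}).

\section{High temperature limit}
\label{app:highT}

We rescale $\br=L\bx$ and $\bv=v_T\bw$, with $L=(T/K)^{1/s}$ and $v_T=\sqrt{T/m}$. We also set $\omega=v_T/L$,
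$U=x^s/s$ and $H=w^2/2+U$. Eq.~(\ref{eq:template}) becomes
\be
\Big\langle\omega\cA g+\frac{\cS g}{\tau_r}+\frac{\bff\cdot\nabla_wg}{mv_T}+\cL_fg\Big\rangle=0,
\label{eq:scaled}
\ee
where $\cA=\bw\cdot\nabla_x-\nabla U\cdot\nabla_w$ and $\cS=\nabla_w^2-\bw\cdot\nabla_w$. As $T\to\infty$,
$\omega\to\infty$ for $s>2$ and $\omega\to0$ for $s<2$. We write $\av{\dots}_0$ for averages with the weight $e^{-H}$.

\subsection{Convergence to the Boltzmann distribution}

By Eq.~(\ref{eq:dechant}), $Q$ is bounded. So $W\simeq nT$, both $\av{w^2}$ and $\av{x^s}$ tend to $n$, and $\ell\to0$
by Eq.~(\ref{eq:lambda}).

The fourth moment of $\bw$ is also bounded. The choice $g=H^2$ gives
\[
\av{Hw^2}=n\av H+\av{w^2}+(\mu/v_T)\av{H\,\bff\cdot\bw},
\]
and therefore
\[
\tfrac12\av{w^4}\le\av{Hw^2}\le2n\av H+2\av{w^2}+(\mu/v_T)^2\av{Hf^2}.
\]
For RTPs and ABPs, $\av{Hf^2}=\av H\av{f^2}$. For AOUPs, $g=Hf^2$ gives
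\[
\av{Hf^2}\le\av{f^2}\Big(\av H+\frac{n\tau}{2\tau_r}\Big)+\frac{\tau\sqrt{\av{f^6}\av{w^2}}}{2mv_T},
\]
which is bounded as well.

The distributions of $(\bx,\bw)$ are thus tight. From Eq.~(\ref{eq:balance}),
\[
\av{|\nabla_w\ln\rho+\bw|^2}=\frac TmI-2n+\av{w^2}\le\frac{\tau_rQ}{T}\to0 .
\]
Hence $\av{\nabla_w\cdot\bb-\bw\cdot\bb}\to0$ for every smooth $\bb(\bx,\bw)$ of compact support. Any limit
distribution is then the product of a Maxwellian in $\bw$ and some distribution $p$ of $\bx$.

To identify $p$, let $\phi(\bx)$ be smooth with compact support, and let $B=\nabla\nabla\phi$. The choice
$g=\bff\cdot\nabla\phi$ gives
\be
\av{\bff\cdot\nabla\phi}=\tau\omega\av{\bff\cdot B\bw}.
\label{eq:fphi}
\ee
The choice $g=\bw\cdot\nabla\phi$, with Eqs.~(\ref{eq:orth}) and (\ref{eq:fphi}), then gives
$\av{\bw\cdot B\bw-\nabla U\cdot\nabla\phi}=O(1/v_T)$. In the limit,
$\int(\nabla^2\phi-\nabla U\cdot\nabla\phi)\,dp=0$. This is the stationary Smoluchowski equation in the confining
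potential $U$, and its only probability solution is $p\propto e^{-U}$ \cite{Bogachev15}.

Since $\av{x^s}$ is bounded, all lower moments of $x$ converge to their Boltzmann values. This covers $\av{x^2}$ for
$s>2$ and $\av{x^{2s-2}}$ for $s<2$. Therefore
\be
\begin{split}
K_r&\simeq nT/\av{r^2}_{eq},\qquad s>2,\\
K_F&\simeq\av{F^2}_{eq}/(nT),\qquad s<2 .
\end{split}
\ee
Both scale as $T^{1-2/s}$, which dominates $\sigma^2/T$ because $s>1$. Eq.~(\ref{eq:Kwindow}) thus proves one half of
Eq.~(\ref{eq:Keq}): the lower bound on $K_e$ for $s>2$, and the upper bound for $s<2$.

\subsection{Equation for the mean active force}

For the other half we define $\by=mv_T\hat\bff/\sigma^2$. Eq.~(\ref{eq:lambda}) gives
\be
\av{y^2}\le m\tau Q/\sigma^2 .
\label{eq:y}
\ee
Let $\nu$ be the conditional density of $\bff$, and let $\zeta=f_af_b-\sigma^2\delta_{ab}$, which has zero mean. With
$c=\int\sqrt\nu\,d\Omega\le1$ we have
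\[
\int\zeta\nu\,d\Omega=\int\zeta(\sqrt\nu-c)(\sqrt\nu+c)\,d\Omega .
\]
The Cauchy-Schwarz inequality and Eq.~(\ref{eq:var}) show that the average of the absolute value of this integral is
at most $(\tau\ell\av{\zeta^2})^{1/2}$, which tends to zero.

We may therefore replace $f_af_b$ by $\sigma^2\delta_{ab}$ when it multiplies a bounded function of $(\bx,\bw)$.
Eq.~(\ref{eq:scaled}) with $g=\bff\cdot\bb(\bx,\bw)$, where $\nabla_w\bb$ is bounded and continuous, now gives
\be
\omega\av{\by\cdot\cA\bb}+\Big\langle\by\cdot\Big(\frac{\cS}{\tau_r}-\frac1\tau\Big)\bb\Big\rangle
\to-\av{\nabla_w\cdot\bb}_0 .
\label{eq:star}
\ee

\subsection{The case $s>2$}

We already know that $Q\to0$, so $\av{y^2}\to0$. For smooth $\bb$ of compact support, the second term in
Eq.~(\ref{eq:star}) therefore vanishes. On the right,
$-\av{\nabla_w\cdot\bb}_0=-\av{\bw\cdot\bb}_0=\av{\bx\cdot\cA\bb}_0$. The Cauchy-Schwarz inequality,
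Eq.~(\ref{eq:y}) and $m\omega^2=T/L^2$ give
\be
\liminf\frac{\tau TQ}{\sigma^2L^2}\ge\frac{\av{\bx\cdot\cA\bb}_0^2}{\av{|\cA\bb|^2}_0}.
\label{eq:lowQ}
\ee
If $\cA\bb$ can approximate $\bx$ in mean square, the right-hand side can be brought arbitrarily close to
$\av{x^2}_0$. This proves Eq.~(\ref{eq:steep}), and with it the first line of Eq.~(\ref{eq:Keq}).

To construct $\bb$, let $\bx_t$ be the trajectory of the Hamiltonian $H$ that starts at $(\bx,\bw)$, and let $\chi(H)$
be a smooth energy cutoff. Set
\[
\bb=-\chi(H)\int_0^\Theta dt\,(1-t/\Theta)\,\bx_t .
\]
This function has compact support and continuous first derivatives, so it can be approximated by smooth ones. It
satisfies $\cA\bb=\chi(H)(\bx-\bar\bx_\Theta)$, where $\bar\bx_\Theta$ is the time average of $\bx_t$ over
$[0,\Theta]$. It suffices to show that $\bar\bx_\Theta\to0$ for almost every orbit. We can then let $\Theta\to\infty$
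and $\chi\to1$ by dominated convergence.

For $n=1$ the orbits are periodic and symmetric, so the claim holds. For $n=2,3$, a generic orbit is planar and repeats
itself after each radial period, rotated by an angle $\vartheta>0$. As a function of the polar angle, $\xi=1/x$ obeys
Binet's equation $\xi''+\xi=\alpha\,\xi^{-s-1}$ with $\alpha>0$. Its derivative obeys
\[
\xi'''+[1+\alpha(s+1)\xi^{-s-2}]\,\xi'=0 .
\]
By Sturm's comparison theorem, successive zeros of $\xi'$ are less than $\pi$ apart, so $\vartheta<2\pi$. The
contributions of successive periods to $\int\bx_t\,dt$ then form a bounded geometric sum, and $\bar\bx_\Theta\to0$.

The same argument covers the box, with $L=h$, $U=0$ and $|x|\le1$. The choice $g=wa(x)$ with $a(\pm1)=0$ gives
$\int a'\,dp=0$, so the limit $p$ is uniform. The upper bound on $Q$ comes from Sec.~\ref{sec:walls}. In
Eq.~(\ref{eq:lowQ}) we take $b=(x^2-1)\chi(w)/(2w)$, where $\chi$ is smooth with compact support away from $w=0$. This
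function vanishes at the walls and gives $\cA b=x\chi(w)$. Letting $\chi\to1$ proves Eq.~(\ref{eq:box}).

\subsection{The case $1<s<2$}

Now $\omega\to0$ and $\av{y^2}$ is bounded. We use Eq.~(\ref{eq:star}) with $\bb=B\bw$ and with $\bb=\bw$. In both
cases $\cS\bb=-\bb$. Also $\av{|\cA\bb|^2}$ is bounded, because $\av{w^4}$ and $\av{x^{2s-2}}$ are. The first term
therefore drops out, and the ratio of the two results is
\[
\frac{\av{\bff\cdot B\bw}}{\av{\bff\cdot\bw}}\to\frac{\av{\nabla^2\phi}_0}{n}=\frac{\av{\nabla U\cdot\nabla\phi}_0}{n}.
\]
With Eq.~(\ref{eq:fphi}) and $Q=v_T\av{\bff\cdot\bw}$, this is also the limit of $L\av{\bff\cdot\nabla\phi}/(\tau Q)$.

We now apply Eq.~(\ref{eq:master}), projecting on the single field $\nabla\phi$. Since $W\simeq nT$ and
$\Lambda L^2/T\le\sigma^2L^2/T^2\to0$, we obtain
\[
\liminf\frac{K_eL^2}{T}\ge\frac{\av{\nabla U\cdot\nabla\phi}_0^2}{n\av{|\nabla\phi|^2}_0}.
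\]
Letting $\nabla\phi$ approach $\nabla U$ in mean square turns the right-hand side into $\av{|\nabla U|^2}_0/n$. Because
$\av{F^2}_{eq}=(T/L)^2\av{|\nabla U|^2}_0$, this proves the second line of Eq.~(\ref{eq:Keq}).

\end{document}
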